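\documentclass{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\sH}{\mathscr H}
\newcommand{\rH}{\widetilde{\mathscr H}}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\p}{\partial}
\newcommand{\then}{\Rightarrow}
\newcommand{\comp}{\mathbin{\scriptstyle\Box}}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{im}
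\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Strict resolutions and the $\E_3$-term of the Adams spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baues and Jibladze that the $\E_3$-term of the Adams spectral sequence is a secondary $\Ext$-group over the pair algebra of secondary cohomology operations. The proof applies secondary cohomology, as an ordinary functor, to an Adams resolution in which consecutive maps have constant composite. It needs no strictification theorem, no derived functors in track categories and no synthetic spectra.
\end{abstract}

\maketitle

\section*{Introduction}

The Adams spectral sequence \cite{Adams} approaches the stable maps $Y\to X$, and in particular the stable homotopy groups of spheres, through successive approximations $\E_2,\E_3,\dots$. The first of these is given by homological algebra over the mod $p$ Steenrod algebra $\A$,
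\[
\E_2=\Ext_\A(H^*X,H^*Y).
\]
To reach the next one, Baues \cite{Baues} replaced $\A$ by the pair algebra $\B$ of secondary cohomology operations. It fits into an exact sequence
\[
0\to\Sigma\A\to\B_1\xrightarrow{\ \p\ }\B_0\to\A\to0
\]
and acts on the secondary cohomology $\sH X$ of a spectrum. Baues and Jibladze \cite{BJcomp}, \cite[\S3.1]{BJdual} proved that
\[
\E_3(Y,X)=\Ext_\B(\sH X,\sH Y)\tag{$*$}
\]
for $X$ of finite type and $Y$ finite dimensional, and hence that $\E_3(S^0,S^0)=\Ext_\B(\GG^\Sigma,\GG^\Sigma)$ for a small explicit module $\GG^\Sigma$. This is the basis of their algorithm for the differential $d_2$. In this paper we prove both formul\ae\ directly, for all primes and without restriction on $Y$.

The original proof of $(*)$ has three stages. A theory of secondary derived functors in additive track categories is set up and shown to be invariant under track equivalences \cite[5.1]{BJder}. The Adams differential is identified with the secondary differential of the track category of spectra \cite[7.3]{BJder}. The strictification theorem \cite[5.5.6]{Baues} then carries the result over to $\B$-modules. The last stage was simplified by Baues and Frankland \cite{BF}, and the first two were extended to higher terms by Baues and Blanc \cite{BB}. Chua \cite{Chua} recovered the theorem from a comparison between modules over $C\tau^2$ in synthetic spectra and modules over the secondary Steenrod algebra, which also gives information on products.

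None of these results is used here. We choose an Adams resolution $X\to K^0\to K^1\to\cdots$ in which the composite of two consecutive maps is constant. Secondary cohomology turns it into an ordinary chain complex of $\B$-modules. These modules are not free, but we show that they still compute the secondary differential \eqref{key}. The Adams differential of $y\colon Y\to K^n$ is read off from a commutative diagram
\[
\begin{array}{ccccc}
Y&\longrightarrow&CY&\longrightarrow&SY\\
\downarrow&&\downarrow&&\downarrow\\
K^n&\longrightarrow&K^{n+1}&\longrightarrow&K^{n+2}
\end{array}
\]
where $CY$ is the cone and $SY$ the suspension. In the secondary cohomology of $CY$ the map $\p$ is bijective. Its inverse is automatically linear, and it supplies the one algebraic homotopy that is needed. So we never have to transport tracks between topology and algebra, and the two differentials are compared in two lines.

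Several ingredients are known. The description of Adams differentials by higher order operations is due to Maunder \cite{Maunder}; see also Christensen and Frankland \cite{CF}. Strict cosimplicial resolutions were used by Blanc and Ghosh \cite{BG} to show that truncated mapping algebras determine the terms $\E_r$. Lemmas \ref{exact}, \ref{exist} and \ref{compare} are forms of the basic lemmas on secondary resolutions in \cite{BJder} and \cite[\S1.3]{BJdual}, and we prove them in the form we need. Our contribution is the route through \eqref{key} and \eqref{cone}.

Section \ref{alg} contains the algebra, section \ref{top} the properties of secondary cohomology, and section \ref{main} the proof of $(*)$. The sphere is treated in section \ref{sphere}. The statement of $(*)$ presupposes that $\B$ is a pair algebra and $\sH X$ a module over it. For completeness we verify this in section \ref{lin}, so that only standard stable homotopy theory is assumed. The explicit descriptions of $\B$ and its dual in \cite{Baues}, \cite{BJdual} and \cite{Nassau} enter neither the statement nor the proof of $(*)$, and we do not reprove them.

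\section{Secondary $\Ext$-groups and strict resolutions}\label{alg}

We recall the secondary differential over a pair algebra from \cite[Chapter 1]{BJdual}, and we show how to evaluate it on a resolution which is strict but not free. Let $\FF=\ZZ/p$ and $\GG=\ZZ/p^2$. All modules are graded, and all maps have degree $0$.

A \emph{pair algebra} $B$ consists of a $\GG$-algebra $B_0$, a $B_0$-bimodule $B_1$ and a bimodule map $\p\colon B_1\to B_0$ with $(\p b)b'=b(\p b')$. A \emph{$B$-module} $M$ is a map $\p\colon M_1\to M_0$ of left $B_0$-modules, together with a $B_0$-linear product $B_1\otimes_{B_0}M_0\to M_1$ such that
\[
\p(bm)=(\p b)m,\qquad b(\p m')=(\p b)m'\qquad(b\in B_1,\ m\in M_0,\ m'\in M_1).
\]
Put $\pi_0M=\coker\p$ and $\pi_1M=\ker\p$. A map of $B$-modules is a \emph{weak equivalence} if it is bijective on $\pi_0$ and $\pi_1$, and $M$ is \emph{acyclic} if $\p$ is bijective. The suspension $\Sigma M$ raises degrees by one, with $b\,\Sigma m=(-1)^{|b|}\Sigma(bm)$. A \emph{free} module is a direct sum of suspensions and desuspensions of $B$.

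A \emph{homotopy} from $M$ to $N$ is a $B_0$-linear map $h\colon M_0\to N_1$. It determines a map of $B$-modules $Dh\colon M\to N$, equal to $\p h$ on $M_0$ and to $h\p$ on $M_1$. For composable maps $f,g$ and homotopies $h,k$ we have
\begin{equation}\label{rules}
D(ghf)=g(Dh)f,\qquad (Dh)k=h\p k=h(Dk).
\end{equation}
If $Dh=0$, then $h$ induces a map $\pi_0M\to\pi_1N$. Maps and homotopies out of a free module may be prescribed arbitrarily on generators. Hence, for $M$ free, every $\pi_0B$-linear map $\pi_0M\to\pi_0N$ lifts to $M\to N$, and every map which vanishes on $\pi_0$ has the form $Dh$.

Write $A=\pi_0B$. We assume given an isomorphism of bimodules $\pi_1B=\Sigma A$, and we put $\tau=\Sigma1$. We call $M$ a \emph{$\Sigma$-module} if multiplication by $\tau$ is an isomorphism $\Sigma\pi_0M\to\pi_1M$, and we then identify these two modules. Free modules are $\Sigma$-modules, and the property is invariant under suspension and weak equivalence.

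\begin{Definition}
A \emph{secondary complex} $F$ consists of $\Sigma$-modules $F_n$, zero for $n<-1$, maps $d\colon F_{n+1}\to F_n$, and homotopies $T\colon F_{n+2,0}\to F_{n,1}$, such that
\[
dd=DT,\qquad dT=Td.
\]
Its total complex is given by
\[
(\Tot F)_n=F_{n,0}\oplus F_{n-1,1},\qquad (a,b)\mapsto(da-\p b,\ Ta-db).
\]
We call $F$ a \emph{secondary resolution} of $M=F_{-1}$ if $\Tot F$ is exact and $F_n$ is free for $n\ge0$.
\end{Definition}

\begin{Lemma}\label{exact}
For a secondary complex $F$, the complex $\Tot F$ is exact if and only if $\pi_0F$ is exact.
\end{Lemma}

\begin{proof}
The kernel of the surjection $\Tot F\to\pi_0F$ contains a shifted copy of $\pi_1F$. The quotient by this copy consists of pairs $(a,a')$ of elements of $\im\p$, with differential $(da-a',dda-da')$. It is exact, since a cycle $(a,da)$ is the boundary of $(0,-a)$. This gives a long exact sequence
\[
H_{n-1}(\pi_1F)\to H_n(\Tot F)\to H_n(\pi_0F)\to H_{n-2}(\pi_1F)\to H_{n-1}(\Tot F).
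\]
As $\pi_1F=\Sigma\pi_0F$, exactness of $\pi_0F$ implies that of $\Tot F$. The converse follows by induction on $n$.
\end{proof}

\begin{Lemma}\label{exist}
If $M$ is a $\Sigma$-module, every free $A$-resolution of $\pi_0M$ is of the form $\pi_0F$ for a secondary resolution $F$ of $M$.
\end{Lemma}

\begin{proof}
Take the $F_n$ free on the given generators, and suppose $d$ and $T$ are defined on $F_k$ for $k\le n$. For a generator $x$ of $F_{n+1}$, let $a\in F_{n,0}$ be any lift of its prescribed boundary, and choose $b\in F_{n-1,1}$ with $\p b=da$. Then $Ta-db$ lies in $\pi_1F_{n-2}$, and it is a cycle because $d(Ta-db)=Tda-T\p b=0$. It is therefore the boundary of an element of $\pi_1F_{n-1}$. Adding this element to $b$, we get $Ta=db$. Put $dx=a$ and $Tx=b$.
\end{proof}

\begin{Definition}\label{secdiff}
Let $F$ be a secondary resolution of $M$ and let $N$ be a $B$-module. Represent a class in $\Ext^n_A(\pi_0M,\pi_0N)$ by $\pi_0c$ with $c\colon F_n\to N$, and choose a homotopy $\gamma$ with $cd=D\gamma$. By \eqref{rules} the homotopy $cT-\gamma d$ satisfies $D(cT-\gamma d)=0$ and $(cT-\gamma d)d=0$. So it induces a cocycle $\pi_0F_{n+2}\to\pi_1N$. The \emph{secondary differential} is
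\[
d_{(2)}\colon\Ext^n_A(\pi_0M,\pi_0N)\to\Ext^{n+2}_A(\pi_0M,\pi_1N),\qquad d_{(2)}[c]=[cT-\gamma d].
\]
Another choice of $\gamma$ changes the cocycle by a coboundary. Another choice of $c$ has the form $c+Dk+c'd$, and then $\gamma+kd+c'T$ gives the same cocycle as before.

If $N$ is a $\Sigma$-module, we apply this to all $\Sigma^mN$ and obtain maps
\[
d_{(2)}\colon\Ext^n_A(\pi_0M,\Sigma^m\pi_0N)\to\Ext^{n+2}_A(\pi_0M,\Sigma^{m+1}\pi_0N).
\]
When consecutive ones compose to zero, their homology groups are the \emph{secondary $\Ext$-groups} $\Ext_B^n(M,N)^m$.
\end{Definition}

\begin{Definition}
A \emph{strict resolution} of $M$ is a chain complex of $\Sigma$-modules
\[
\cdots\xrightarrow{e}P_1\xrightarrow{e}P_0\xrightarrow{e}P_{-1}=M,\qquad ee=0,
\]
such that $\pi_0P$ is a free $A$-resolution of $\pi_0M$. The $B$-modules $P_n$ need not be free.
\end{Definition}

A strict resolution is a secondary complex with $T=0$, so $\Tot P$ is exact by \eqref{exact}.

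\begin{Lemma}\label{compare}
Let $F$ be a secondary resolution and $P$ a strict resolution of $M$. There are maps $f_k\colon F_k\to P_k$ with $f_{-1}=1$, and homotopies $\varphi_k\colon F_{k+1,0}\to P_{k,1}$, such that for all $k$
\[
f_kd-ef_{k+1}=D\varphi_k,\qquad f_{k-1}T-\varphi_{k-1}d=e\varphi_k.
\]
\end{Lemma}

\begin{proof}
For $k<-1$ everything is zero. Let $n\ge-1$, and suppose that $f_k$ for $k\le n$ and $\varphi_k$ for $k<n$ satisfy the equations for $k<n$. For a generator $x$ of $F_{n+1}$ put
\[
a=f_ndx,\qquad b=f_{n-1}Tx-\varphi_{n-1}dx.
\]
Then
\begin{align*}
\p b&=(f_{n-1}d-D\varphi_{n-1})dx=ea,\\
eb&=(f_{n-2}d-D\varphi_{n-2})Tx-(f_{n-2}T-\varphi_{n-2}d)dx=0.
\end{align*}
Thus $(a,b)$ is a cycle in $\Tot P$, and so $a=ea'+\p b'$ and $b=eb'$ for some $a',b'$. Put $f_{n+1}x=a'$ and $\varphi_nx=b'$. The equations for $k=n$ hold on generators, hence everywhere.
\end{proof}

\begin{Proposition}\label{key}
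Let $P$ be a strict resolution of $M$. Let $g\colon P_n\to N$ be a map and $h\colon P_{n+1,0}\to N_1$ a homotopy with $ge=Dh$. Then $g$ and $he$ induce cocycles $\pi_0P_n\to\pi_0N$ and $\pi_0P_{n+2}\to\pi_1N$. For every secondary resolution of $M$, their classes satisfy
\[
d_{(2)}[g]=-[he].
\]
\end{Proposition}

\begin{proof}
The first assertion holds because $ge=Dh$, $D(he)=gee=0$ and $hee=0$. Take $f$ and $\varphi$ as in \eqref{compare}. Then $\pi_0f$ is a map of free resolutions over the identity of $\pi_0M$, so on $F$ the two classes are represented by $c=gf_n$ and $hef_{n+2}$. The homotopy $\gamma=g\varphi_n+hf_{n+1}$ satisfies $D\gamma=cd$, and
\[
cT-\gamma d=g(f_nT-\varphi_nd)-hf_{n+1}d
=ge\varphi_{n+1}-h(D\varphi_{n+1})-hef_{n+2}.
\]
The first two terms on the right cancel by \eqref{rules}, since $ge=Dh$.
\end{proof}

\section{Secondary cohomology as a functor on spectra}\label{top}

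We recall the definitions of $\B$ and $\sH X$ from \cite[Chapter 2]{BJdual}, and we compute the effect of $\sH$ on the sequence $Y\to CY\to SY$.

A spectrum is a sequence of maps $X_i\to\Omega X_{i+1}$, $i\in\ZZ$, where the $X_i$ are well pointed spaces of CW type. A \emph{strict map} commutes with the structure maps. A \emph{stable map} commutes with them up to specified tracks, that is, homotopy classes of homotopies. Strict maps are stable maps, and homotopies of strict maps give tracks between stable maps. We write $z'\comp z$ for the track $z$ followed by $z'$. For strict maps we use the usual stable model structure \cite{BoF}, whose fibrant objects are the $\Omega$-spectra.

The shift of $X$ is given by $(\Sigma^kX)_i=X_{i+k}$. Let $CX=X\wedge[0,1]$, with $1$ as base point of the interval, and let $SX=CX/X$. We write $i\colon X\to CX$ and $q\colon CX\to SX$ for the canonical maps.

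Let $Z$ be the Eilenberg--Mac Lane spectrum of $\FF$, with topological $\FF$-vector spaces as terms and with linear structure maps. We use two standard facts.
\begin{enumerate}
\item[(S1)] The stable maps $X\to\Sigma^kZ$, and the tracks between them, form vector spaces under pointwise addition. The operation $\comp$ and precomposition with a stable map are linear.
\item[(S2)] The stable maps $X\to\Sigma^kZ$ modulo tracks form the group $H^kX$. The tracks $0\then0$ form the group $H^k(SX)\cong H^{k-1}X$, a strict map $u\colon SX\to\Sigma^kZ$ corresponding to the homotopy $(x,t)\mapsto u(x\wedge t)$.
\end{enumerate}

Let $W$ be a shift of $Z$. The inclusion of the wedge of $r$ copies of $W$ into the product $W^r$ is a stable equivalence. So (S2) has the following consequence.
\begin{enumerate}
\item[(S3)] Tracks between two stable maps $W^r\to\Sigma^kZ$ correspond bijectively to families of tracks between their restrictions to the $r$ axes.
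\end{enumerate}
For a stable map $a\colon W\to\Sigma^kZ$ there is therefore a unique track $\sum a\,\mathrm{pr}_j\then a\sum\mathrm{pr}_j$ on $W^r$ which is the identity on each axis. Precomposition with $(x_1,\dots,x_r)\colon X\to W^r$ gives Baues' \emph{linearity track}
\[
\Lambda_a(x_1,\dots,x_r)\colon\ ax_1+\dots+ax_r\then a(x_1+\dots+x_r).
\]

\begin{Definition}\label{defH}
Let $\B_0$ be the free associative $\GG$-algebra on the generators $\mathrm{Sq}^j$ of $\A$ if $p=2$, and on $\beta,\mathrm P^j,\beta\mathrm P^j$ if $p$ is odd $(j\ge1)$. Choose a stable map $s(\alpha)$ representing each generator $\alpha$.

Let $\sH(X)_0$ be the free $\B_0$-module with one generator $\langle u\rangle$ of degree $k$ for each stable map $u\colon X\to\Sigma^kZ$. It has a $\GG$-basis of \emph{words} $w=\alpha_1\cdots\alpha_l\langle u\rangle$. Put $s(w)=s(\alpha_1)\cdots s(\alpha_l)u$, omitting shifts from the notation, and extend $s$ linearly. Let
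\[
\sH(X)_1=\{(\xi,z)\mid\xi\in\sH(X)_0,\ z\colon s(\xi)\then0\},\qquad\p(\xi,z)=\xi.
\]
Identify $\B_0$ with $\B_0\langle1_Z\rangle\subset\sH(Z)_0$, and let $\B_1=\p^{-1}\B_0$. For $a\in\B_0$ and a sum of words $\xi=w_1+\dots+w_r$ put
\[
\Gamma(a,\xi)=\Lambda_{s(a)}(sw_1,\dots,sw_r)\colon\ s(a\xi)\then s(a)s(\xi).
\]
The remaining products are
\begin{equation}\label{products}
a\cdot(\xi,z)=\bigl(a\xi,\ s(a)z\comp\Gamma(a,\xi)\bigr),\qquad
(a,y)\cdot\xi=\bigl(a\xi,\ y\,s(\xi)\comp\Gamma(a,\xi)\bigr).
\end{equation}
\end{Definition}

These formul\ae\ define the pair algebra $\B$ and the $\B$-module $\sH X$; see \eqref{axioms}. By (S2) we have
\[
\pi_0\sH X=H^*X,\qquad\pi_1\sH X=H^*(SX)\cong\Sigma H^*X,\qquad\pi_0\B=\A,\qquad\pi_1\B=\Sigma\A.
\]
The product $\tau\cdot\xi$ is the pullback along $s(\xi)$ of the suspended fundamental class. So multiplication by $\tau$ is the suspension isomorphism, and $\sH X$ is a $\Sigma$-module. The module $\sH(\Sigma^mX)$ is $\sH X$ with degrees raised by $m$, so that $\xi\mapsto(-1)^{m|\xi|}\Sigma^m\xi$ gives an isomorphism
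\begin{equation}\label{shift}
\sH(\Sigma^mX)\cong\Sigma^m\sH X.
\end{equation}
Other conventions for suspensions change the differentials below by signs which depend only on the bidegree. Such signs do not affect homology, and we denote them by $\pm$.

A strict map $f\colon Y\to X$ induces $f^*\colon\sH X\to\sH Y$ by $f^*\langle u\rangle=\langle uf\rangle$ and $f^*(\xi,z)=(f^*\xi,zf)$. By construction $s(\xi)f=s(f^*\xi)$ and $\Gamma(a,\xi)f=\Gamma(a,f^*\xi)$, so $f^*$ is a map of $\B$-modules. Thus $\sH$ is a contravariant functor.

The module $\sH(*)$ is acyclic but not zero, so we pass to the reduced functor
\[
\rH X=\ker\bigl(\sH X\to\sH(*)\bigr).
\]
Since $*$ is a retract of $X$, we have $\sH X=\rH X\oplus\sH(*)$. Hence the inclusion $\rH X\to\sH X$ is a weak equivalence, and constant maps induce zero on $\rH$.

\begin{Lemma}\label{cone}
Let $Y$ be cofibrant. The module $\rH(CY)$ is acyclic, and the homotopy
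\[
\theta=i^*\p^{-1}q^*\colon\ \rH(SY)_0\to\rH(CY)_0\to\rH(CY)_1\to\rH(Y)_1
\]
induces the identification $H^*(SY)=\pi_1\rH Y$ of \textup{(S2)}.
\end{Lemma}

\begin{proof}
The cone has zero cohomology, so $\rH(CY)$ is acyclic. We have $D\theta=(qi)^*=0$. A class in $H^*(SY)$ is represented by $\langle u\rangle-\langle0\rangle$ with $u$ strict. The contraction $(y\wedge t,t')\mapsto y\wedge\max(t,t')$ of $CY$ gives a track $z\colon uq\then0$, and
\[
\p^{-1}q^*\bigl(\langle u\rangle-\langle0\rangle\bigr)=\bigl(\langle uq\rangle-\langle0\rangle,\ z\bigr).
\]
The map $i^*$ sends this element to $(0,zi)$, and $zi$ is the homotopy $(y,t')\mapsto u(y\wedge t')$.
\end{proof}

\section{The $\E_3$-term as a secondary $\Ext$-group}\label{main}

We now apply \eqref{key} to the secondary cohomology of an Adams resolution. Let $X$ and $Y$ be cofibrant spectra, for example CW-spectra. We assume that $X$ has finite type; we only need that $H^*X$ is bounded below and finite dimensional in each degree. The Adams spectral sequence has
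\[
\E_2^{n,m}(Y,X)=\Ext^n_\A(H^*X,\Sigma^mH^*Y),\qquad d_2\colon\E_2^{n,m}\to\E_2^{n+2,m+1}.
\]

\begin{Theorem}\label{thm}
For every secondary resolution of $\sH X$ one has $d_2=\pm d_{(2)}$. Hence the secondary $\Ext$-groups are defined, they do not depend on the resolution, and
\[
\E_3^{n,m}(Y,X)=\Ext^n_\B(\sH X,\sH Y)^m.
\]
The same holds with $\sH X$ and $\sH Y$ replaced by $M$ and $N$, for any weak equivalences $\sH X\to M$ and $\sH Y\to N$.
\end{Theorem}

\begin{proof}
We treat $M$ and $N$ from the start, and we identify their $\pi_0$ and $\pi_1$ with those of $\sH X$ and $\sH Y$. Replacing $Y$ by $\Sigma^mY$ and using \eqref{shift}, we may assume $m=0$.

\smallskip\noindent\emph{The resolution.}
Put $C^0=X$. Given $C^n$, choose generators of the $\A$-module $H^*C^n$, finitely many in each degree. They define a strict map from $C^n$ to a product of shifts of $Z$. Factor it as a cofibration $C^n\to K^n$ followed by a trivial fibration, and put $C^{n+1}=K^n/C^n$. Then $K^n$ is an $\Omega$-spectrum, $H^*K^n$ is free, and
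\[
0\to H^*C^{n+1}\to H^*K^n\to H^*C^n\to0
\]
is exact, so the construction can be repeated. Let $\delta$ denote the composites $K^n\to C^{n+1}\to K^{n+1}$. In the sequence
\[
X\to K^0\xrightarrow{\delta}K^1\xrightarrow{\delta}K^2\to\cdots
\]
the composite of two consecutive maps is constant. Therefore the modules $P_n=\rH K^n$, with $e=\delta^*$ and with the augmentation $\rH K^0\to\rH X\to M$, form a strict resolution of $M$.

\smallskip\noindent\emph{The Adams differential.}
The spectra $\Sigma^{-n}C^n$ form an Adams tower for $X$. The spectral sequence is that of the exact couple obtained by mapping suspensions of $Y$ into the cofibre sequences $C^n\to K^n\to C^{n+1}$. In particular $\E_1^{n,0}=[Y,K^n]=\Hom_\A(H^*K^n,H^*Y)$ and $d_1=\delta_*$.

A class in $\E_2^{n,0}$ is thus represented by a strict map $y\colon Y\to K^n$ such that $\delta y$ extends to $y'\colon CY\to K^{n+1}$. This extension is a map of pairs $(CY,Y)\to(K^{n+1},C^{n+1})$, so it induces a map $SY\to C^{n+2}$. By naturality of cofibre sequences, the connecting homomorphism $[SY,C^{n+2}]\to[Y,C^{n+1}]$ sends the induced map to $Y\to K^n\to C^{n+1}$, up to sign. Let $y''$ be the composite $SY\to C^{n+2}\to K^{n+2}$. By the definition of $d_2$ in an exact couple we have
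\[
d_2[y]=\pm[y''],\qquad\text{where}\quad y'i=\delta y,\quad y''q=\delta y'.
\]

\smallskip\noindent\emph{The comparison.}
Let $\nu\colon\rH Y\to N$ be the given weak equivalence. Since $\rH(CY)$ is acyclic, we can define a map $g\colon P_n\to N$ and a homotopy $h\colon P_{n+1,0}\to N_1$ by
\[
g=\nu\,y^*,\qquad h=\nu\,i^*\p^{-1}y'^*.
\]
Then
\begin{align*}
Dh&=\nu\,(y'i)^*=\nu\,(\delta y)^*=ge,\\
he&=\nu\,i^*\p^{-1}(\delta y')^*=\nu\,i^*\p^{-1}(y''q)^*=\nu\,\theta\,y''^*.
\end{align*}
The cocycle induced by $g$ is $H^*(y)$. By \eqref{cone} the cocycle induced by $he$ is $H^*(y'')$. Now \eqref{key} gives $d_{(2)}[y]=-[y'']=\pm d_2[y]$.
\end{proof}

\begin{Remark}
Cofibrancy is no restriction in $(*)$. A cofibrant replacement $X'\to X$ induces a weak equivalence $\sH X\to\sH X'$. Composing with it turns a secondary resolution of $\sH X$ into one of $\sH X'$ with the same $d_{(2)}$. Moreover $d_{(2)}$ is natural in the second variable. The finiteness of $Y$ assumed in \cite{BJdual} is relevant only to convergence.
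\end{Remark}

\section{The sphere spectrum}\label{sphere}

We replace $\sH(S^0)$ by a finite module and deduce the formula for $d_2$ on $\Ext_\A(\FF,\FF)$. Write $\beta=\mathrm{Sq}^1$ if $p=2$, and let $[p]\in\B_1$ be the element of degree $0$ with $\p[p]=p$. The module $\GG^\Sigma$ of \cite[\S2.2]{BJdual} is a $\Sigma$-module with underlying pair
\[
\GG^\Sigma=\bigl(\FF\oplus\Sigma\FF\xrightarrow{\ \p\ }\GG\bigr),
\]
where $\p$ maps $\FF$ onto $p\GG$.

This description determines $\GG^\Sigma$ up to isomorphism. Indeed, the map $\B\to\GG^\Sigma$, $b\mapsto b\cdot1$, is bijective in degree $0$, and it is zero on $\B_0$ in positive degrees and on $\B_1$ in degrees $\ge2$. In degree $1$ the group $\B_1$ has order $p^2$ and is generated by $\tau$ and $[p]\beta$. There the map is given by $b\mapsto\varepsilon(b)\,\tau\cdot1$, where the homomorphism $\varepsilon$ to $\FF$ satisfies
\[
\varepsilon(\tau)=1,\qquad\varepsilon([p]\beta)=0.
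\]
So the map is onto, and its kernel is prescribed.

\begin{Corollary}\label{cor}
$\E_3(S^0,S^0)=\Ext_\B(\GG^\Sigma,\GG^\Sigma)$.
\end{Corollary}

\begin{proof}
By \eqref{thm} it suffices to construct a weak equivalence from $L=\sH(S^0)$ to $\GG^\Sigma$. Choose a free generator $u$ of $L_0$ which represents $1\in H^0(S^0)$. Subtracting multiples of $u$ from the other generators, we obtain a $\B_0$-basis consisting of $u$ and of elements $v\in\im\p$.

Let $J_0\subset\im\p$ be the submodule generated by the elements $v$ and the elements $\alpha u$, where $\alpha$ runs through the generators of $\B_0$. It is free on these elements, since $\B_0$ is a free algebra. Hence $\p$ has a $\B_0$-linear section $\sigma\colon J_0\to L_1$. For $b\in\B_1$ and $x\in J_0$ we have $bx=b\,\p\sigma x=(\p b)\sigma x$, so $J=(\sigma J_0\to J_0)$ is an acyclic submodule of $L$. Thus $L\to L/J$ is a weak equivalence. The quotient is a $\Sigma$-module with $(L/J)_0=\GG$ and $\pi_0=\FF$, so it is $\GG^\Sigma$.
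\end{proof}

\begin{Remark}
This gives the formula for $d_2$ which underlies the algorithm in \cite[\S3.2]{BJdual}. Lift a minimal $\A$-resolution of $\FF$ to a secondary resolution $F$ of $\GG^\Sigma$ by \eqref{exist}, taking all coefficients of $d\colon F_{n+1}\to F_n$, $n\ge0$, of positive degree. For a generator $x$ of $F_n$ of degree $m$, let $\hat x\colon F_n\to\Sigma^m\GG^\Sigma$ send $x$ to $\Sigma^m1$ and the other generators to zero. Then $\hat xd=0$, so we may take $\gamma=0$ in \eqref{secdiff}. Hence
\[
d_2[\hat x]=\pm\sum_{x'}\varepsilon(T_{x',x})\,[\hat x'].
\]
Here $x'$ runs through the generators of $F_{n+2}$ of degree $m+1$, and $T_{x',x}\in\B_1$ is the coefficient of $x$ in $Tx'$.
\end{Remark}

\section{The pair algebra structure of $\B$}\label{lin}

In this section we check that \eqref{defH} makes sense. The result, and the method of restricting tracks to the axes, are due to Baues \cite[\S4.2, 5.2.3]{Baues}; see also \cite{BF}.

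\begin{Proposition}\label{axioms}
The track $\Gamma(a,\xi)$ does not depend on the expression of $\xi$ as a sum of words. The products \eqref{products} make $\B$ a pair algebra and $\sH X$ a $\B$-module.
\end{Proposition}

\begin{proof}
Write $\bx$ for a list $(x_1,\dots,x_r)$ and $|\bx|$ for its sum. By (S3) the track $\Lambda_a(\bx)$ is symmetric in the $x_j$, unchanged by omitting zero entries, and additive in $a$. It is the identity if $r\le1$ or $a=1$. For lists $\bx^1,\dots,\bx^l$ and tracks $y\colon a\then0$ and $z_j\colon x_j\then0$ we have
\begin{align}
\Lambda_a(\bx^1,\dots,\bx^l)&=\Lambda_a(|\bx^1|,\dots,|\bx^l|)\comp\textstyle\sum_k\Lambda_a(\bx^k),\label{l1}\\
y|\bx|\comp\Lambda_a(\bx)&=\textstyle\sum_jyx_j,\label{l2}\\
a\bigl(\textstyle\sum_jz_j\bigr)\comp\Lambda_a(\bx)&=\textstyle\sum_jaz_j.\label{l3}
\end{align}
The first two equations are obvious on the axes, so they follow from (S3). The third is the interchange law for the tracks $\Lambda_a$ and $(z_1,\dots,z_r)$.

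Apply \eqref{l1} to $p$ lists, each consisting of $p$ copies of one map $x$. Since maps and tracks are annihilated by $p$, the linearity track of $p^2$ copies of $x$ is the identity of $0$. By \eqref{l1} again, $p^2$ equal entries may be omitted from any list. Two expressions of $\xi$ differ only by reordering and by inserting or omitting $p^2$ copies of a word. So $\Gamma$ is well defined.

For $a,b\in\B_0$ we claim that
\begin{equation}\label{l4}
s(b)\Gamma(a,\xi)\comp\Gamma(b,a\xi)=\Gamma(b,a)s(\xi)\comp\Gamma(ba,\xi).
\end{equation}
Write $a=\sum a_k$ and $\xi=\sum w_j$ as sums of words, and put $x_j=s(w_j)$. The two sides are
\[
s(b)\Lambda_{s(a)}(\bx)\comp\Lambda_{s(b)}\bigl((s(a_k)x_j)_{j,k}\bigr)
\qquad\text{and}\qquad
\Gamma(b,a)|\bx|\comp\Lambda_{s(ba)}(\bx).
\]
They are pulled back along $\bx$ from tracks on $W^r$, and both of these restrict to $\Gamma(b,a)$ on each axis. So (S3) proves the claim.

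The products \eqref{products} are unital and compatible with $\p$. They are additive in the first variable by (S1) and the additivity of $\Lambda_a$ in $a$. They are additive in the second variable by \eqref{l1}, together with \eqref{l3} for the first product and \eqref{l2} for the second. For $(\xi,z)\in\sH(X)_1$ and $(a,y),(b,y')\in\B_1$ the interchange law gives
\[
s(b)s(a)z\comp\Gamma(b,a)s(\xi)=s(ba)z,\qquad
y's(a)s(\xi)\comp s(b)\Gamma(a,\xi)=y's(a\xi),\qquad
s(a)z=y\,s(\xi).
\]
The last equation says that $\p(a,y)\cdot(\xi,z)=(a,y)\cdot\p(\xi,z)$. Finally, the three associativity laws
\[
b\cdot(a\cdot(\xi,z))=(ba)\cdot(\xi,z),\qquad
((b,y')\cdot a)\cdot\xi=(b,y')\cdot(a\xi),\qquad
b\cdot((a,y)\cdot\xi)=(b\cdot(a,y))\cdot\xi
\]
follow from \eqref{l4}, combined with the first interchange equation for the first law and with the second for the second law. Taking $X=Z$ and $\xi\in\B_0$ gives the axioms of a pair algebra for $\B$.
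\end{proof}

\end{document}
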